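\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\mathfrak{A}}
\DeclareMathOperator{\FF}{FF}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\row}{row}

\title{An Online Competitive Algorithm for Coloring Ladder-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem going back to Gy\'arf\'as, Kir\'aly and Lehel asks whether one online algorithm can color every graph with a number of colors bounded in terms of its online chromatic number.
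We solve it for all graphs that exclude a fixed ladder (half graph).
Among hereditary classes of such graphs, we determine exactly which are online $\chi$-bounded, and for which First-Fit suffices.
The proof carries the chain partitioning method of Bosek, Kierstead, Krawczyk, Matecki and Smith over to graphs.
The problem remains open for graphs with long ladders.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An \emph{online graph} is a finite simple graph $G$ whose vertices are revealed one at a time, each together with its edges to earlier vertices.
An \emph{online coloring algorithm} $\mathcal A$ is a deterministic rule that gives each new vertex a permanent color, different from the colors of its earlier neighbors.
We write $\chi_{\mathcal A}(G)$ for the largest number of colors that $\mathcal A$ uses on $G$, over all orders of the vertices.
The \emph{online chromatic number} of $G$ is $\chi^*(G)=\min_{\mathcal A}\chi_{\mathcal A}(G)$; here the algorithm may be designed for $G$ alone.
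A class of graphs $\mathcal C$ is \emph{online $\chi$-bounded} if there are an algorithm $\mathcal A$ and a function $f$ with $\chi_{\mathcal A}(G)\le f(\omega(G))$ for all $G\in\mathcal C$.
An algorithm $\mathcal A$ is \emph{online competitive} on $\mathcal C$ if there is a function $f$ with $\chi_{\mathcal A}(G)\le f(\chi^*(G))$ for all $G\in\mathcal C$.
A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs.
A graph is \emph{$H$-free} if it has no induced copy of $H$, and $\Forb(H_1,\dots,H_j)$ is the class of graphs that are $H_i$-free for every $i$.

Online competitiveness was introduced in 1997 by Gy\'arf\'as, Kir\'aly and Lehel \cite{GKL}.
The basic question about it is open even for bipartite graphs.

\begin{problem}[\cite{GKL,MW}]\label{prob}
Is some algorithm online competitive on the class of all graphs?
\end{problem}

Online competitive algorithms were found for forests \cite{GL90} and for graphs of girth at least five \cite{GKL}.
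Broersma, Capponi and Paulusma \cite{BCP} gave one for $P_7$-free bipartite graphs, and Micek and Wiechert \cite{MW} gave one for $P_9$-free bipartite graphs.

The study of online $\chi$-bounded classes is older.
Such a class must omit some forest \cite{Bean,GL88}.
The Gy\'arf\'as--Sumner conjecture says that omitting a forest is enough to bound $\chi$ in terms of $\omega$ in a hereditary class; see \cite{SS} for a survey and \cite{ABHSZ,BB} for recent results.
Online it is not enough.
In 1988 Gy\'arf\'as and Lehel \cite{GL88} showed that $P_6$-free bipartite graphs are not online $\chi$-bounded.
In 1994 Kierstead, Penrice and Trotter completed the picture for a single forbidden tree.

\begin{theorem}[\cite{GL88,KPT}]
For a tree $T$, the class $\Forb(T)$ is online $\chi$-bounded if and only if $T$ has radius at most two.
\end{theorem}

Thus for larger trees a second graph has to be forbidden.
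Recall that First-Fit ($\FF$) gives each vertex the least positive integer not used on its earlier neighbors.
The following is the earlier result closest to ours.

\begin{theorem}[see \cite{KP,KPT}]\label{thm:biclique}
For every forest $F$ and every $s$, $\chi_{\FF}$ is bounded by a function of $\omega$ on $\Forb(F,K_{s,s})$.
\end{theorem}

The \emph{ladder}, or half graph, $L_m$ is the bipartite graph with sides $\{x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m\}$ in which $x_i$ is adjacent to $y_j$ exactly when $i\le j$.
Up to two isolated vertices, it is the incomparability graph of the ladder poset with $m+1$ rungs from \cite{BKKMS,KS}.
Let $T_k$ be the complete $k$-ary tree of height $k$.
Every forest is an induced subgraph of $T_k$ for all large $k$.
Our main result is the following.

\begin{theorem}\label{thm:main}
There are an online coloring algorithm $\Alg$ and a function $f$ such that, for all $k\ge2$, every graph $G$ with $\chi_{\Alg}(G)>f(k)$ contains $K_k$, $T_k$ or $L_k$ as an induced subgraph.
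\end{theorem}

First-Fit cannot serve as $\Alg$.
The \emph{crown} $B_n$ has sides $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$, with $x_i$ adjacent to $y_j$ exactly when $i\ne j$.
It belongs to $\Forb(K_3,T_3,L_3)$, since each vertex has only one non-neighbor on the opposite side.
Yet First-Fit uses $n$ colors on it in the order $x_1,y_1,\dots,x_n,y_n$.
For ladder-free classes, forests and crowns turn out to be the only obstacles.

\begin{theorem}\label{thm:classes}
Let $\mathcal C$ be a hereditary class that omits some ladder. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Alg$ is online competitive on $\mathcal C$;
\item $\mathcal C$ is online $\chi$-bounded if and only if it omits some forest; and
\item $\chi_{\FF}$ is bounded by a function of $\omega$ on $\mathcal C$ if and only if $\mathcal C$ omits some forest and some crown.
\end{enumerate}
\end{theorem}

Both $L_{2s}$ and $B_{2s}$ contain $K_{s,s}$ as an induced subgraph.
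So Theorem~\ref{thm:classes} contains Theorem~\ref{thm:biclique}, and it gives online competitive algorithms for forests and for graphs of girth at least five.
It also applies to dense classes on which First-Fit fails.
In Section~\ref{sec:limitations} we extend (a) and (b), with a modified algorithm, to classes that omit any $P_5$-free bipartite graph.
We do not solve Problem~\ref{prob} in full, and our results do not imply those of \cite{BCP,MW}.

Our method comes from the work of Bosek, Kierstead, Krawczyk, Matecki and Smith \cite{BKKMS} on online chain partitioning.
They keep First-Fit but change its input: they build online an auxiliary poset in which the configuration that defeats First-Fit, a long ladder, cannot occur.
First-Fit is then analyzed, following Kierstead and Smith \cite{KS}, by tracing the witnesses of a Grundy coloring until a ladder appears.
We use both steps.
Tracing witnesses shows which configuration can still defeat First-Fit in a graph with no long ladder and no large induced tree.
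We then build online an auxiliary instance that rules this configuration out.

To describe the configuration, let $[N]=\{1,\dots,N\}$ and $\min\emptyset=\infty$.
For a finite set of numbers $s$ and a number $l<\min s$, write $s+l$ for $s\cup\{l\}$.
We use $\sim$ for adjacency.
A \emph{witness map of order $N$} in $G$ is a map $v\colon 2^{[N]}\to V(G)$, not necessarily injective, such that $v(s)\sim v(s+l)$ for all $s\subseteq[N]$ and $l\in[N]$ with $l<\min s$.
An \emph{$n$-crossing} of $v$ is a triple $(s,s',L)$ of subsets of $[N]$ with $|L|=n$ and $\max L<\min(s\cup s')$ such that
\[
v(s+l)\sim v(s'+l')\qquad\text{for all distinct } l,l'\in L.
\]
A \emph{loose $m$-ladder} consists of vertices $x_1,\dots,x_m,y_1,\dots,y_m$, not necessarily distinct, with $x_i\sim y_j$ exactly when $i\le j$.
Nothing is required of the other pairs.
A tree is \emph{reduced} if no two of its vertices have the same neighborhood.

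\begin{lemma}\label{lem:crossing}
For every reduced tree $T$ and all $m,n\ge2$ there is $N=N(T,m,n)$ such that, in a $T$-free graph with no loose $m$-ladder, every witness map of order $N$ has an $n$-crossing.
\end{lemma}

A crossing consists of two lists of witnesses that are almost completely joined to each other.
To prevent crossings, we treat such lists as the vertices of an auxiliary graph and color them online.
Two vertices then compete for the same First-Fit color only if their lists of witnesses have received the same colors.
Coloring the lists is again an online coloring problem, and we solve it by the same procedure.
The recursion stops because each step raises a rank that is bounded in the absence of long ladders.
(Auxiliary graphs on bounded sets of vertices also appear in the template argument of \cite{KPT}.)

Section~\ref{sec:preliminaries} sets up the rank and some facts about tuples of vertices.
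Section~\ref{sec:algorithm} describes the algorithm and reduces Theorem~\ref{thm:main} to Lemma~\ref{lem:step}, which is one step of the recursion.
We derive Lemma~\ref{lem:step} from Lemma~\ref{lem:crossing} in Section~\ref{sec:bins}, and prove Lemma~\ref{lem:crossing} in Section~\ref{sec:firstfit}.
Section~\ref{sec:limitations} examines how far the hypothesis on ladders can be relaxed, and Section~\ref{sec:concluding} lists open questions.

\section{Preliminaries}
\label{sec:preliminaries}

We write $N(y)$ for the neighborhood of a vertex $y$, and $R(a,b)$ for the usual Ramsey number.

\begin{prop}\label{prop:loose}
A graph in $\Forb(K_t,L_k)$ has no loose $R(t,R(t,k))$-ladder.
\end{prop}
\begin{proof}
In a loose ladder the $x_i$ have distinct neighborhoods, so they are distinct; the same holds for the $y_i$.
Two applications of Ramsey's theorem leave $k$ indices on which both the $x_i$ and the $y_i$ form independent sets.
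These sets are disjoint, because each $x_i$ has the neighbor $y_i$ in the second set.
Hence they induce $L_k$.
\end{proof}

Fix $k\ge2$ until the end of Section~\ref{sec:bins}, and put $m=R(k,R(k,k))$.
Obtain $T$ from $T_k$ by attaching a new leaf to every vertex; then $T$ is reduced.
Let $\mathcal G$ be the class of graphs in $\Forb(K_k,T)$ with no loose $m$-ladder.
It is hereditary, and it contains $\Forb(K_k,T_k,L_k)$ by Proposition~\ref{prop:loose}.

The \emph{rank} $\rk A$ of a set $A\subseteq V(G)$ is defined recursively.
We have $\rk A\ge0$ if and only if $A\ne\emptyset$.
For $r\ge0$, we have $\rk A\ge r+1$ if and only if some $y\in V(G)$ satisfies
\[
\rk(A\cap N(y))\ge r\qquad\text{and}\qquad \rk(A\setminus N(y))\ge r .
\]
This is Shelah's $2$-rank, also known as Littlestone dimension \cite{Lit}.
It does not decrease when $A$ is enlarged or when vertices are added to $G$.
We need the following result of Shelah and Hodges.

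\begin{theorem}[\cite{Hod}; see also \cite{MS}]\label{thm:hodges}
For every $m$ there is $d\ge1$ such that $\rk V(G)<d$ for every graph $G$ with no loose $m$-ladder.
\end{theorem}

We fix this $d$ as well.
A \emph{tuple of length $M$} is a map $X\colon[M]\to V(G)$; its entries may repeat.
For nonempty $J\subseteq[M]$, the \emph{subtuple} $X|J$ lists the entries in the positions of $J$, and $X(J)$ is the set of these entries.
For tuples $X$ and $Y$, let $\delta(X,Y)$ be the probability that $X(i)\sim Y(j)$, where the positions $i$ and $j$ are independent and uniformly random.
A vertex is regarded as a tuple of length $1$.

A tuple $X$ of length $M$ is
\begin{itemize}
\item \emph{$\eps$-pure} if every $y\in V(G)$ satisfies $\delta(y,X)\le\eps$ or $\delta(y,X)\ge1-\eps$;
\item \emph{$(r,\eta)$-thick} if $\rk X(J)\ge r$ for every $J\subseteq[M]$ with $|J|\ge\eta M$.
\end{itemize}
In an online graph these notions refer to the graph revealed so far.
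As vertices arrive, the values of $\delta$ do not change and thick tuples stay thick.
A tuple may stop being pure, and then it never becomes pure again.

Pure tuples correspond to the good sets of Malliaris and Shelah \cite{MS}, and part (a) below is their argument.

\begin{lemma}\label{lem:pure}
Let $G\in\mathcal G$ and $0<\eps<1/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any tuples $X_1,\dots,X_q$ of length $M$ there is $J\subseteq[M]$ with $|J|\ge\eps^{qd}M$ such that every $X_i|J$ is $\eps$-pure.
\item If $X$ and $Y$ are $\eps$-pure, then $\delta(X,Y)\le4\eps$ or $\delta(X,Y)\ge1-4\eps$.
\item If $X$ is $\eps$-pure and $\eps\le1/(2k^2)$, then $\delta(X,X)\le4\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Start with $J=[M]$.
Suppose a vertex $y$ shows that some $X_i|J$ is not $\eps$-pure.
Split $J$ according to whether the entry of $X_i$ is adjacent to $y$.
Both parts have more than $\eps|J|$ elements.
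By the definition of rank, one part $J'$ satisfies $\rk X_i(J')<\rk X_i(J)$.
Replace $J$ by $J'$.
This decreases $\sum_i\rk X_i(J)$, which always lies between $0$ and $qd$.
So the process ends after at most $qd$ steps.

(b) Put $\rho=\delta(X,Y)$.
Choose entries $x,x'$ of $X$ and $y,y'$ of $Y$ in independent random positions.
As $Y$ is pure, the statements $x\sim y$ and $x\sim y'$ have different truth values with probability at most $2\eps$.
As $X$ is pure, the same holds for $x\sim y'$ and $x'\sim y'$.
The events $x\sim y$ and $x'\sim y'$ are independent, so
$\min(\rho,1-\rho)\le2\rho(1-\rho)\le4\eps$.

(c) Otherwise $\delta(X,X)\ge1-4\eps$ by (b).
Then $k$ independent random entries of $X$ are pairwise adjacent with probability at least $1-4\eps\binom k2>0$, and $G$ contains $K_k$.
\end{proof}

\section{The online algorithm}
\label{sec:algorithm}

We color thick tuples first and work down to single vertices.

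\begin{definition}\label{def:alg}
An \emph{$(r,\eta,M)$-algorithm} receives an online graph from $\mathcal G$ and gives a permanent color to each tuple of length $M$ as soon as that tuple is $(r,\eta)$-thick, so that
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A:proper} $\delta(X,Y)<1-\eta$ whenever $X$ and $Y$ (possibly equal) have the same color; and
\item\label{A:bounded} the number of colors has a bound that does not depend on the online graph.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
Let $r\ge0$ and $0<\theta<1$, and suppose that an $(r+1,\theta,M)$-algorithm exists for every $M$.
Then there is $0<\eta<1$ such that an $(r,\eta,M)$-algorithm exists for every $M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hodges} no tuple is ever $(d,1/2)$-thick, so doing nothing is a $(d,1/2,M)$-algorithm.
Applying Lemma~\ref{lem:step} $d$ times gives a $(0,\eta,1)$-algorithm for some $\eta>0$.
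Every vertex is $(0,\eta)$-thick on arrival, and $\delta(x,y)=1$ when $x\sim y$.
So we have an algorithm $\Alg_k$ that properly colors the online graphs in $\Forb(K_k,T_k,L_k)$ with at most $c_k$ colors, for some constant $c_k$.

These classes are hereditary, they increase with $k$, and every graph lies in one of them.
We combine the algorithms in the standard way.
When a vertex arrives, $\Alg$ finds the least $j\ge2$ such that the current graph is in $\Forb(K_j,T_j,L_j)$.
It uses the color $(j,c)$, where $c$ is the color of the new vertex when $\Alg_j$ is run on the current online graph.
This coloring is proper, and we may take $f(k)=c_2+\dots+c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}\textup{(a)} and \textup{(b)}]
Every online algorithm can be forced to use $c+1$ colors on some forest with at most $2^c$ vertices \cite{Bean,GL88}.
This gives the necessity in (b), and Theorem~\ref{thm:main} gives the sufficiency.

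The parameter $\chi^*$ is monotone under induced subgraphs, since a subgraph can be presented first.
For large $j$ the tree $T_j$ contains all forests with at most $2^c$ vertices, so $\chi^*(T_j)>c$.
Hence every $G\in\mathcal C$ with $\chi^*(G)=c$ lies in $\Forb(K_j,T_j,L_j)$, for some $j$ that depends only on $c$ and $\mathcal C$.
Now (a) follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Overview}

We now define the algorithm for Lemma~\ref{lem:step}.
Given $r$ and $\theta$, put
\begin{equation}\label{eq:constants}
\begin{gathered}
n=\lceil2/\theta\rceil,\qquad N=N(T,m,n),\qquad Q=2^N,\qquad
\alpha=\min\Bigl\{\frac\theta8,\frac1{2Q^2}\Bigr\},\\
\gamma=\alpha^{Qd},\qquad
\eps=\min\Bigl\{\frac{\theta\gamma}4,\frac{\gamma^2}{12},\frac1{2k^2}\Bigr\},\qquad
\eta=\eps^{4d+1},
\end{gathered}
\end{equation}
where $N(T,m,n)$ comes from Lemma~\ref{lem:crossing}.
None of these numbers depends on $M$.
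Each time a vertex arrives, the $(r,\eta,M)$-algorithm performs three Procedures in turn.

\begin{enumerate}
\item Update the $(r+1,\theta,p)$-algorithm for every $p\le nM$.
We call its colors \emph{auxiliary colors}.

\item For every $p\le M$, process one by one, in a fixed order, the tuples of length $p$ that have just become $(r,\eps)$-thick.
Discard those that are not $\eps$-pure.
Place each of the others in a \emph{bin}, using the variant of First-Fit in Subsection~\ref{subsec:procedure2}.

\item Color each tuple $X$ of length $M$ that has just become $(r,\eta)$-thick.
Its color records, for every $J\subseteq[M]$ with $|J|\ge\eps^{2d}M$, either the bin of $X|J$ or the fact that $X|J$ was discarded.
\end{enumerate}

Since $\eta\le\eps^{2d+1}$, the subtuples $X|J$ in Procedure (3) are $(r,\eps)$-thick.
So Procedure (2) has already processed them.

\subsection{Procedure (2)}
\label{subsec:procedure2}

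Each length $p$ is handled separately, so fix $p$.
A tuple is \emph{live} if it has been placed in a bin and is $\eps$-pure in the current graph.
Two $\eps$-pure tuples $X$ and $Y$ are \emph{adjacent} if $\delta(X,Y)>1/2$.
They are \emph{twins} if
\[
\delta(y,X)>1/2\iff\delta(y,Y)>1/2\qquad\text{for every vertex $y$ of the current graph.}
\]
At any given time, being twins is an equivalence relation.

A bin is named by a finite sequence $(\lambda_1,\dots,\lambda_h)$ of \emph{labels}, and $h\ge0$ is its \emph{depth}.
A tuple $X$ in a bin of depth $h$ has \emph{witnesses} $W_1(X),\dots,W_h(X)$, which are tuples placed before it.
Call a pair $(L,J)$ \emph{admissible} if $L$ is a set of $n$ positive integers, $J\subseteq[p]$, and $|J|\ge\gamma p$.
For such a pair, once the relevant witnesses are defined, let
\[
\row(X,L,J)=\text{the concatenation of the tuples $W_l(X)|J$, $l\in L$, in increasing order of $l$}.
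\]
This \emph{row} is a tuple of length $n|J|\le nM$.

A new $\eps$-pure tuple $X$ is placed by one of two rules.

\medskip\noindent\emph{Copying.}
If $X$ has a live twin, choose one, and give $X$ the bin and the witnesses of that twin.

\medskip\noindent\emph{Searching.}
Otherwise do the following for $l=1,2,\dots$, starting at the bin of depth $0$.
If no live tuple in the bin $(\lambda_1,\dots,\lambda_{l-1})$ is adjacent to $X$, place $X$ there and stop.
If there is such a tuple, choose one as $W_l(X)$.
Then let the label $\lambda_l$ be the function that sends each admissible pair $(L,J)$ with $\max L=l$ to the auxiliary color of $\row(X,L,J)$.
If this row has no auxiliary color, the value is a special symbol $*$.

\medskip
The search ends, because only finitely many bins are nonempty.
Without the labels it would be ordinary First-Fit on the live tuples.

\section{Procedure (2) uses boundedly many bins}
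\label{sec:bins}

In this section we prove Lemma~\ref{lem:step}.
The length $p$ stays fixed until the last proof.
Note that $\eps\le1/12$.

\begin{prop}\label{prop:invariants}
At all times the following hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B:twins} Live twins lie in the same bin.
\item\label{B:proper} If $X$ and $Y$ (possibly equal) are live and lie in the same bin, then they are not adjacent.
\item\label{B:witness} If $X$, live or not, lies in the bin $(\lambda_1,\dots,\lambda_h)$ and $l\in[h]$, then $W_l(X)$ lies in the bin $(\lambda_1,\dots,\lambda_{l-1})$ and $\delta(X,W_l(X))\ge1-5\eps$.
\end{enumerate}
\end{prop}
\begin{proof}
Among tuples already placed, the arrival of a vertex creates no new live tuples and no new twins.
So it suffices to check the statements when a tuple $X$ is placed.
By Lemma~\ref{lem:pure}(c), $X$ is not adjacent to itself.

If $X$ is placed by searching, then it has no other live twin, and no live tuple in its bin is adjacent to it.
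So \ref{B:twins} and \ref{B:proper} persist.
Suppose instead that $X$ copies $X'$.
Every live twin of $X$ is a twin of $X'$, which gives \ref{B:twins}.
As $X$ and $X'$ are pure twins, $|\delta(y,X)-\delta(y,X')|\le\eps$ for every current vertex $y$.
If a live tuple $Y$ is adjacent to $X$, then Lemma~\ref{lem:pure}(b) and averaging over the entries of $Y$ give
\[
\delta(X',Y)\ge\delta(X,Y)-\eps\ge1-5\eps>1/2 .
\]
Hence $Y$ is not in the bin of $X'$, which gives \ref{B:proper}.

For \ref{B:witness}, follow the copying steps back from $X$ to a tuple $X^\circ$ that was placed by searching; possibly $X^\circ=X$.
It has the same bin and witnesses as $X$.
So $W=W_l(X)$ lies in the stated bin, and $\delta(X^\circ,W)\ge1-4\eps$ by Lemma~\ref{lem:pure}(b).
Each entry $y$ of $W$ was present when $X^\circ$ was placed, and hence at every copying step.
Therefore $\delta(y,X)>1/2$ if and only if $\delta(y,X^\circ)>1/2$.
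Both $X$ and $X^\circ$ were $\eps$-pure when they were placed, so $|\delta(y,X)-\delta(y,X^\circ)|\le\eps$.
Averaging over the entries of $W$ gives $\delta(X,W)\ge1-5\eps$.
\end{proof}

The next proposition is the reason for the copying rule.
It shows that rows are thicker than the tuples from which they are made.

\begin{prop}\label{prop:thick}
Every row examined during a search is $(r+1,\theta)$-thick at that time.
Consequently, if $X$ lies in the bin $(\lambda_1,\dots,\lambda_h)$ and $(L,J)$ is admissible with $\max L\le h$, then $\row(X,L,J)$ has an auxiliary color, and this color is $\lambda_{\max L}(L,J)$.
\end{prop}
\begin{proof}
Let the row be $\row(X,L,J)$, and write $W_l=W_l(X)$.
During the search the tuples $W_l$, $l\in L$, are live and lie in bins of different depths.
By \ref{B:twins}, no two of them are twins.

Take a set $S$ of at least $\theta n|J|$ positions of the row, and let $A$ be the set of entries in these positions.
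For $l\in L$, let $S_l\subseteq J$ be the set of positions of $W_l$ that $S$ uses.
If at most one $l$ had $|S_l|\ge\theta|J|/2$, then $n\ge2/\theta$ would give
\[
|S|\le|J|+(n-1)\theta|J|/2<\theta n|J|.
\]
So there are distinct $i,j\in L$ with $|S_i|,|S_j|\ge\theta|J|/2\ge\theta\gamma p/2\ge2\eps p$.

The tuples $W_i$ and $W_j$ are pure and are not twins.
After exchanging $i$ and $j$ if necessary, some vertex $y$ satisfies $\delta(y,W_i)\ge1-\eps$ and $\delta(y,W_j)\le\eps$.
Thus $W_i$ has neighbors of $y$ in at least $\eps p$ positions of $S_i$, and $W_j$ has non-neighbors of $y$ in at least $\eps p$ positions of $S_j$.
Both tuples are $(r,\eps)$-thick, so $\rk(A\cap N(y))\ge r$ and $\rk(A\setminus N(y))\ge r$.
Hence $\rk A\ge r+1$, and the row is $(r+1,\theta)$-thick.

Procedure (1) has therefore colored the row, and the symbol $*$ is never used.
The second statement follows, since copying preserves both the bin and the witnesses.
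\end{proof}

\begin{prop}\label{prop:depth}
Every nonempty bin has depth less than $N$.
\end{prop}
\begin{proof}
Suppose $X$ lies in the bin $(\lambda_1,\dots,\lambda_h)$ with $h\ge N$.
Define tuples $X_s$ for $s\subseteq[N]$ by
\[
X_\emptyset=X,\qquad X_{s+l}=W_l(X_s)\quad(l<\min s).
\]
By \ref{B:witness} and induction, $X_s$ lies in the bin $(\lambda_1,\dots,\lambda_{\min s-1})$ for $s\ne\emptyset$.
In particular, all the required witnesses exist.

These $Q=2^N$ tuples need not be live any more, so we apply Lemma~\ref{lem:pure}(a) to them in the current graph.
It gives $J\subseteq[p]$ with $|J|\ge\gamma p$ such that all the tuples $Z_s=X_s|J$ are $\alpha$-pure.
By Lemma~\ref{lem:pure}(b), each $\delta(Z_s,Z_{s'})$ is at most $4\alpha$ or at least $1-4\alpha$, where $4\alpha<1/2$.
For each $s$, let $v(s)$ be the entry of $Z_s$ in an independent random position.
Since $4\alpha\binom Q2<1$, some outcome satisfies
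\begin{equation}\label{eq:sample}
v(s)\sim v(s')\iff\delta(Z_s,Z_{s'})\ge1-4\alpha\qquad\text{for all } s\ne s'.
\end{equation}
By \ref{B:witness} and \eqref{eq:constants},
\[
1-\delta(Z_s,Z_{s+l})\le\frac{1-\delta(X_s,X_{s+l})}{\gamma^2}\le\frac{5\eps}{\gamma^2}<\frac12 .
\]
So $v$ is a witness map of order $N$, and by Lemma~\ref{lem:crossing} it has an $n$-crossing $(s,s',L)$.

Put $Y=\row(X_s,L,J)$ and $Y'=\row(X_{s'},L,J)$.
These are the concatenations of the tuples $Z_{s+l}$ and of the tuples $Z_{s'+l}$, respectively, over $l\in L$.
By \eqref{eq:sample} and the definition of a crossing,
\[
\delta(Y,Y')\ge\Bigl(1-\frac1n\Bigr)(1-4\alpha)\ge\Bigl(1-\frac\theta2\Bigr)^2\ge1-\theta .
\]
On the other hand, $\max L<\min(s\cup s')$, so the bins of $X_s$ and $X_{s'}$ both begin with $\lambda_1,\dots,\lambda_{\max L}$.
By Proposition~\ref{prop:thick}, $Y$ and $Y'$ both have the auxiliary color $\lambda_{\max L}(L,J)$.
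This contradicts \ref{A:proper} for the $(r+1,\theta,n|J|)$-algorithm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Fix $M$.
Procedure (1) uses boundedly many auxiliary colors.
For each $p\le M$, a label $\lambda_l$ with $l<N$ is a function from at most $2^{N+p}$ admissible pairs to these colors.
By Proposition~\ref{prop:depth}, Procedure (2) uses boundedly many bins.
So Procedure (3) satisfies \ref{A:bounded}.

For \ref{A:proper}, suppose that $X$ and $Y$ have received the same color and $\delta(X,Y)\ge1-\eta$.
By Lemma~\ref{lem:pure}(a) there is $J\subseteq[M]$ with $|J|\ge\eps^{2d}M$ such that $X|J$ and $Y|J$ are $\eps$-pure in the current graph.
They were then also $\eps$-pure when Procedure (2) processed them, so they were placed and are still live.
They lie in the same bin, because $X$ and $Y$ have the same color.
However,
\[
1-\delta(X|J,Y|J)\le\eta/\eps^{4d}=\eps<1/2,
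\]
so they are adjacent. This contradicts \ref{B:proper}.
\end{proof}

\section{First-Fit on ladder-free graphs}
\label{sec:firstfit}

It remains to prove Lemma~\ref{lem:crossing} and Theorem~\ref{thm:classes}(c).
This section does not use Sections~\ref{sec:algorithm} and~\ref{sec:bins}.

\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
Root $T$ at any vertex, let $h$ be its height, and put
\[
D=m^h,\qquad P=(2m+|V(T)|+2)D+n .
\]
Let $G$ be $T$-free with no loose $m$-ladder.
Suppose that $v$ is a witness map of order $N$ in $G$ with no $n$-crossing.
We reach a contradiction when $N$ is large in terms of $D$ and $P$.

First we make $v$ homogeneous.
Color each $2D$-subset $\{u_1<\dots<u_{2D}\}$ of $[N]$ by the set of all pairs $(A,B)$ of subsets of $[2D]$ with $v(\{u_i:i\in A\})\sim v(\{u_i:i\in B\})$.
For large $N$, Ramsey's theorem gives a homogeneous set of size $P+2D$.
Let $H$ consist of its $P$ smallest elements.
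If $s,s'\subseteq H$ have size at most $D$, then $s\cup s'$ can be completed to a $2D$-subset of the homogeneous set by adding larger elements.
So whether $v(s)\sim v(s')$ depends only on the order type of the pair $(s,s')$.

To have room between elements, we pass to the rationals.
For sets $s,s'\subseteq\mathbb Q$ of size at most $D$, write $s\sim s'$ if $v(\varphi(s))\sim v(\varphi(s'))$ for an increasing map $\varphi\colon s\cup s'\to H$.
The choice of $\varphi$ does not matter.
Any configuration that involves at most $P$ rationals can be mapped into $H$, so this relation has the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:edge} $s\sim s+l$ whenever $|s|<D$ and $l<\min s$.
\item\label{H:ladder} There is no loose $m$-ladder.
\item\label{H:crossing} There are no sets $a,b$ of size less than $D$ such that $a+l\sim b+l'$ for all distinct $l,l'<\min(a\cup b)$.
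\item\label{H:tree} There is no family $(s_u)_{u\in V(T)}$ such that $s_u\sim s_w$ exactly when $uw\in E(T)$.
\end{enumerate}
For \ref{H:tree}, such a family would give a map from $T$ to $G$ that preserves adjacency and non-adjacency.
This map is injective because $T$ is reduced, so its image would be an induced copy of $T$.

The first claim is the usual argument of stability theory that an indiscernible sequence is an indiscernible set; see \cite{HKS} for its use in graph coloring.
We write $A<B$ if every element of $A$ is less than every element of $B$.

\begin{claim}\label{cl:swap}
Let $I$ be an open interval of $\mathbb Q$ disjoint from $a\cup b$.
Let $A,A',B,B'\subseteq I$ be nonempty, with $|A|=|A'|\le D-|a|$, $|B|=|B'|\le D-|b|$, $A<B$ and $B'<A'$.
Then $a\cup A\sim b\cup B$ if and only if $a\cup A'\sim b\cup B'$.
\end{claim}
\begin{proof}
Suppose only the first pair is adjacent.
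Choose $A_1<B_1<\dots<A_m<B_m$ in $I$ with $|A_i|=|A|$ and $|B_i|=|B|$.
Then $a\cup A_i\sim b\cup B_j$ exactly when $i\le j$, contrary to \ref{H:ladder}.
If only the second pair is adjacent, choose $A_1>B_1>\dots>A_m>B_m$ instead.
\end{proof}

\begin{claim}\label{cl:cousins}
If $s$ and $s'$ are nonempty, $\min s'<\min s$ and $\min s\notin s'$, then $s\not\sim s'$.
\end{claim}
\begin{proof}
Suppose $s\sim s'$.
Put $x=\min s$, $a=s\setminus\{x\}$, $B=\{z\in s':z<x\}$ and $b=s'\setminus B$.
Then $B\ne\emptyset$ and $B<\{x\}<a\cup b$.
Put $y=\min B=\min s'$ and choose $x'<y$.
By Claim~\ref{cl:swap} we may move $x$ below $B$, so $a+x'\sim s'$.

Now put $b'=s'\setminus\{y\}$.
We have $a+x'\sim b'+y$ and $x'<y<\min(a\cup b')$.
By Claim~\ref{cl:swap} again, $a+l\sim b'+l'$ for all distinct $l,l'<\min(a\cup b')$.
This contradicts \ref{H:crossing}.
\end{proof}

We next control the edges between a set and its extensions.
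For $0\le i<j\le D$, write $i\to j$ if a set of size $j$ is adjacent to the set of its $i$ largest elements.
By \ref{H:edge}, $i\to i+1$ for all $i<D$.

\begin{claim}\label{cl:indegree}
For each $j$ there are fewer than $m$ indices $i$ with $i\to j$.
\end{claim}
\begin{proof}
Suppose $i_1<\dots<i_m$ all satisfy $i_p\to j$.
Fix a set $c\subseteq\mathbb Q$ of size $j$.
For $p\in[m]$, let $x_p$ consist of the $i_p$ largest elements of $c$.
Obtain $y_p$ from $x_p$ by adding $j-i_p$ rationals that are less than $\min c$.

If $p\le q$, then $x_p$ consists of the $i_p$ largest elements of $y_q$, so $x_p\sim y_q$.
If $p>q$, then $x_p\ne\emptyset$, $\min y_q<\min x_p$ and $\min x_p\notin y_q$, so $x_p\not\sim y_q$ by Claim~\ref{cl:cousins}.
This contradicts \ref{H:ladder}.
\end{proof}

Each of the $D+1$ indices has a directed path to $D$.
By Claim~\ref{cl:indegree}, at most $\sum_{i<h}(m-1)^i\le D$ of them have such a path of length less than $h$.
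So some shortest directed path has length at least $h$.
It contains indices $e_0<e_1<\dots<e_h$ such that, for $p<q$,
\begin{equation}\label{eq:path}
e_p\to e_q\iff q=p+1 .
\end{equation}

Finally we embed $T$, handling each vertex after its parent.
Give the root any set of $e_0$ rationals.
For a vertex $u$ of depth $p\ge1$, obtain $s_u$ from the set of its parent by adding $e_p-e_{p-1}$ rationals that are less than all those used so far.

Let $u$ be handled before $w$.
If $u$ is an ancestor of $w$, then $s_u$ consists of the $|s_u|$ largest elements of $s_w$.
By \eqref{eq:path}, $s_u\sim s_w$ exactly when $u$ is the parent of $w$.
Otherwise $u$ is not the root, and $\min s_u$ belongs only to the sets of $u$ and its descendants.
Thus $\min s_u\notin s_w$ and $\min s_w<\min s_u$, so $s_u\not\sim s_w$ by Claim~\ref{cl:cousins}.
This contradicts \ref{H:tree} and proves the lemma.
\end{proof}

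\begin{proof}[Proof of Theorem~\ref{thm:classes}\textup{(c)}]
Forests and crowns are triangle-free and First-Fit is unbounded on both families, so the condition is necessary.

Conversely, suppose $\mathcal C$ omits a forest and the crown $B_b$, where we may assume $b\ge2$.
Then it omits some reduced tree $T$.
Let $G\in\mathcal C$ have $\omega(G)<t$, where $t\ge2$.
By Proposition~\ref{prop:loose}, $G$ has no loose $m$-ladder, for some $m\ge2$ depending only on $\mathcal C$ and $t$.
Put $n=R(t,R(t,b))$ and $N=N(T,m,n)$.

Suppose First-Fit uses the color $N+1$ on some vertex $v(\emptyset)$.
A vertex colored by First-Fit has neighbors of all smaller colors.
So we can recursively choose $v(s+l)$ to be a neighbor of $v(s)$ with color $l$.
This witness map has an $n$-crossing $(s,s',L)$.
For $l\in L$ the vertices $x_l=v(s+l)$ and $y_l=v(s'+l)$ both have color $l$.
Hence $x_l\sim y_{l'}$ exactly when $l\ne l'$.

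By Ramsey's theorem there are $b$ indices on which both the $x_l$ and the $y_l$ form independent sets.
These sets are disjoint, since each vertex of the first has a neighbor in the second.
So they induce $B_b$, a contradiction.
Therefore $\chi_{\FF}(G)\le N$.
\end{proof}

\section{Limitations of Our Methods}
\label{sec:limitations}

The ladder cannot be deleted from Theorem~\ref{thm:main}.
Define rooted bipartite graphs $U_j$ as follows.
The graph $U_1$ is a vertex and $U_2$ is an edge.
For $j\ge3$, take two disjoint copies of $U_{j-1}$ and add a new root.
Join it to the side of the first copy that contains that copy's root, and to the side of the second copy that does not.
The graph $U_j$ is $P_6$-free and satisfies $\chi^*(U_j)\ge j$; see \cite{BCP,MW}.
In particular, $\Forb(K_3,T_3)$ is not online $\chi$-bounded.

These graphs restrict what can take the place of the ladder.
Our method reaches $P_5$-free bipartite graphs, and no method can go beyond $P_6$-free bipartite graphs.

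\begin{prop}\label{prop:P5}
Let $H$ be a graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Forb(F,H)$ is online $\chi$-bounded for every forest $F$, then $H$ is bipartite and $P_6$-free.
\item If $H$ is bipartite and $P_5$-free, then $\Forb(F,H)$ is online $\chi$-bounded for every forest $F$, and some algorithm is online competitive on $\Forb(H)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Otherwise $\Forb(P_6,H)$ contains every $U_j$.

(b) In a connected bipartite graph, two edges that induce $2K_2$ and a shortest path between them form an induced path on at least five vertices.
So each component of $H$ is $2K_2$-free.
The neighborhoods on each of its sides are therefore nested, and it is an induced subgraph of a ladder.
Thus $H$ is an induced subgraph of $qL_m$, the disjoint union of $q$ copies of $L_m$, for some $q$ and $m$.

We show by induction on $q+t$ that $\Forb(K_t,T_k,qL_m)$ can be colored online with boundedly many colors.
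The argument is the online form of a standard one \cite{SS}.
The case $t\le2$ is trivial, and the case $q=1$ follows from Theorem~\ref{thm:main}.
In general, use the algorithm for $q=1$ until a new vertex completes an induced copy $Z$ of $L_m$, and give this vertex a color of its own.
The later vertices with no neighbor in $Z$ induce a $(q-1)L_m$-free graph.
For each $z\in Z$, the later vertices whose earliest neighbor in $Z$ is $z$ induce a $K_{t-1}$-free graph.
Color these $2m+1$ graphs by induction, with disjoint sets of new colors.

So each class $\Forb(K_k,T_k,H)$ can be colored online with boundedly many colors.
Both conclusions now follow as in the proofs of Theorems~\ref{thm:main} and~\ref{thm:classes}.
\end{proof}

Theorem~\ref{thm:main} falls short of solving Problem~\ref{prob} because a long ladder, unlike a large clique or a large tree $T_k$, does not force a large online chromatic number.
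In fact $\chi_{\FF}(L_m)\le3$.
To see this, note that a vertex of color $4$ and a neighbor of color $3$ would each have a neighbor of color $2$.
These two vertices of color $2$ lie on opposite sides, and each has a neighbor of color $1$.
The last four vertices would induce $2K_2$, which no ladder contains.

\section{Concluding Remarks}
\label{sec:concluding}

For fixed $k$, the algorithm $\Alg_k$ inspects only tuples of bounded length and ranks below $d$, so it runs in polynomial time.
The number of colors is very large, since Ramsey's theorem is applied at each of the $d$ levels of the recursion.
We have not tried to optimize it, and we do not know whether the classes in Theorem~\ref{thm:classes}(b) can be colored online with a number of colors polynomial in $\omega$.

The main remaining question is whether $L_k$ can be replaced by $U_k$ in Theorem~\ref{thm:main}.
A positive answer would solve Problem~\ref{prob}.
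It would also show that a hereditary class is online $\chi$-bounded exactly when it omits some forest and some $U_k$.
Our recursion has no reason to stop in that setting, because long ladders have unbounded rank.
For posets, long ladders are removed by passing to the regular posets used in \cite{BKKMS}.
It would be interesting to find such a reduction for the graphs in $\Forb(K_k,T_k,U_k)$.

\end{document}
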